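\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ap}{\mathfrak{a}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Lk}{\mathsf{Lk}}
\newcommand{\Stab}{\mathsf{Stab}}

\begin{document}

\title{Formal conjugacy growth in Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an unweighted prime geodesic theorem, sharp up to constants, for cocompact type-rotating lattices on irreducible Euclidean buildings of any rank, classical or exotic: the number of conjugacy classes of scale at most $x$ has order $x/\log x$. It follows that in the gallery metric, and in the standard word metric of an $\tilde A_r$-group, the conjugacy growth has order $\lambda^n/n$, where $\lambda$ is the standard growth rate, and the conjugacy growth series is transcendental. Equality of the two rates and transcendence are also proved for the Burger--Mozes groups.
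\end{abstract}

\section{Introduction}

In this paper we determine the order of conjugacy growth for a large family of groups of higher rank, namely the cocompact lattices on irreducible Euclidean buildings. This family contains the cocompact lattices in simple $p$-adic groups, as well as non-linear groups acting on exotic buildings.

Ciobanu, Hermiller and Mercier \cite{CHM} showed that equality of the standard and conjugacy growth rates passes from vertex groups to graph products. They asked which larger classes of groups have this property, and what the known cases have in common. A companion problem is the conjecture of Ciobanu, Evetts and Ho \cite[Conjecture 7.2]{CEH} that a finitely presented group which is not virtually abelian has transcendental conjugacy growth series.

Both problems are well understood in rank one. Conjugacy growth has order $\lambda^n/n$ in non-elementary hyperbolic groups \cite{CK,AC} and for cocompact actions with a contracting element \cite{GY}; see \cite{CG} for Coxeter groups and graph products, and \cite{Ri} for rank one CAT(0) spaces. Ding and Yang \cite{DY} recently proved equality of the two rates for all acylindrically hyperbolic groups.

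Higher rank presents a different difficulty. A typical closed geodesic lies in a compact flat, and the number of short representatives of its conjugacy class is governed by the volume of that flat. For an arithmetic lattice this volume is essentially a regulator, and regulators are poorly understood. Accordingly, the prime geodesic theorems of Deitmar \cite{De}, Deitmar--McCallum \cite{DM} and Dang--Li \cite{DL} count classes with volume weights. Removing the weights gives an upper bound for the number of classes, but no comparable lower bound.

Our first main result is a count without weights. The \emph{scale} $s(g)$ of an automorphism $g$ is the factor by which it expands the building; see Definition~\ref{def:scale}. On the building of a simple group over a local field, it is the product of those absolute values of eigenvalues of $\mathrm{Ad}(g)$ which exceed $1$. The lattices we consider are \emph{type-rotating}, which is automatic in an algebraic group and always holds for a subgroup of finite index.

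\begin{thmx}\label{thmA}
Let $X$ be a locally finite thick irreducible Euclidean building of dimension $r\ge2$, and let $\Gamma$ be a cocompact type-rotating lattice on $X$. Then
\[
\#\{[g] : g\in\Gamma,\ s(g)\le x\}\ \asymp\ \frac{x}{\log x}.
\]
Moreover, for each extremal ray of the Weyl chamber, the same estimate holds for the classes which have a unique axis and whose translation vector lies on that ray.
\end{thmx}

Thus a positive proportion of all conjugacy classes behave as they would in rank one, although every geodesic of $X$ lies in an $r$-dimensional flat. The second main result is the consequence for conjugacy growth. Here $c(n)$ is the number of conjugacy classes containing an element of length at most $n$.

\begin{thmx}\label{thmB}
Let $X$ and $\Gamma$ be as in Theorem~\ref{thmA}. Define the length of $g\in\Gamma$ to be either
\begin{enumerate}
\item[(i)] the gallery distance from a fixed chamber to its image under $g$, or
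\item[(ii)] when $X$ has type $\tilde A_r$, the distance in the $1$-skeleton from a fixed vertex to its image under $g$.
\end{enumerate}
Let $\lambda$ be the standard growth rate. Then $c(n)\asymp\lambda^n/n$. In particular the standard and conjugacy growth rates are equal, and the conjugacy growth series is transcendental.
\end{thmx}

These lengths are word lengths when $\Gamma$ is simply transitive on chambers in case (i), or on vertices in case (ii). Case (ii) covers all $\tilde A_2$-groups \cite{CMSZ} and the Cartwright--Steger groups \cite{CS} in every dimension. Case (i) is the Euclidean counterpart of the setting of \cite{CHM}, since a graph product of finite groups, generated by the union of its vertex groups, has the gallery metric of a right-angled building.

The method also applies to irreducible lattices in products of trees.

\begin{thmx}\label{thmC}
Let $\Gamma$ be a cocompact lattice on $T_1\times\dots\times T_k$ preserving the factors, where $k\ge 2$, the tree $T_i$ is $(q_i+1)$-regular, and $q_1\ge\dots\ge q_k\ge2$. Measure length in the $1$-skeleton. Suppose that some element of $\Gamma$ fixes a vertex of $T_2\times\dots\times T_k$ and no other point of this product. Then
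\[
\frac{q_1^n}{n}\ \lesssim\ c(n)\ \lesssim\ \frac{q_1^n(\log n)^{k-1}}{n}.
\]
Both growth rates equal $q_1$, and the conjugacy growth series is transcendental. For $k=2$ the hypothesis holds whenever the stabilizer of some vertex of $T_2$ is transitive on the edges at that vertex.
\end{thmx}

This includes the virtually simple groups of Burger and Mozes \cite{BM} with their standard generators.

The thread shared by these results and the rank one case is that the full growth rate is attained along a direction in which closed geodesics can be rigid. In our metrics it is attained along a singular direction. Singular geodesics come in parallel families, but a closed one carries a holonomy acting on its family, and it is rigid when the holonomy has no fixed point. We show that this happens with positive probability. All other classes are then bounded from above by an argument which needs no arithmetic. We make no claim about arbitrary generating sets, and we do not obtain an asymptotic constant in Theorem~\ref{thmA}.

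Singular geodesics were encoded by directed graphs in \cite{KLi,LLP}. The use of projectivities as their holonomy comes from the work of Bader, Caprace and L\'ecureux \cite{BCL} on $\tilde A_2$-buildings, and Lemma~\ref{lem:axis} adapts an argument from \cite{CK}.

Section~\ref{sec:prelim} fixes notation and gives two elementary lemmas. Section~\ref{sec:buildings} contains the background and the facts we need about parallel sets and projectivities. In Section~\ref{sec:count} we prove the upper and lower bounds, deduce the three theorems, and work out the case of $\tilde A_r$-groups.

\section{Preliminaries and balanced graphs}\label{sec:prelim}

\subsection{Notation and terminology}

A \emph{length function} on a group $\Gamma$ is a map $g\mapsto|g|$ to the non-negative integers such that $|gh|\le|g|+|h|$ and each ball is finite. Let $b(n)$ be the number of elements of length at most $n$, and $c(n)$ the number of conjugacy classes containing such an element. The \emph{standard} and \emph{conjugacy growth rates} are $\limsup b(n)^{1/n}$ and $\limsup c(n)^{1/n}$. The \emph{conjugacy growth series} is $(1-z)\sum_{n\geq 0} c(n)z^n$; its coefficients count classes by their exact minimal length.

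We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on the fixed data, and $f\asymp g$ if also $g\lesssim f$. Estimates in $n$, $T$ or $x$ are meant for large values of the variable.

\subsection{Power series}

\begin{lemma}\label{lem:trans}
If $\lambda>1$ and $\lambda^n/n\lesssim c(n)\lesssim\lambda^n(\log n)^{k-1}/n$, then the conjugacy growth series is transcendental.
\end{lemma}

\begin{proof}
As $z$ increases to $1/\lambda$, the sum of the series tends to infinity and is $O(|\log(1-\lambda z)|^k)$. An algebraic function has a Puiseux expansion at $1/\lambda$. If it is unbounded there, it therefore grows like a negative power of $1-\lambda z$.
\end{proof}

\subsection{Paths in balanced graphs}

\begin{lemma}\label{lem:balanced}
Let $\mathcal G$ be a directed graph in which each vertex has exactly $D$ outgoing and $D$ incoming edges. Suppose that a group $H$ acts on $\mathcal G$ with finite vertex stabilizers and finitely many vertex orbits. Let $a,a'$ be vertices joined by an undirected path. Then there is an $L$ such that every interval of non-negative integers of length $L$ contains an $m$ for which there are $\gtrsim D^m$ directed paths of length $m$ from $a$ to $Ha'$.
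\end{lemma}

\begin{proof}
Following a random outgoing edge defines a Markov chain on the finite set of orbits. Give the orbit of a vertex $v$ the weight $\mu(Hv)=1/|\Stab(v)|$. Let $A,B$ be orbits. Write $n(A,B)$ for the number of edges from a given vertex of $A$ into $B$, and $n'(B,A)$ for the number of edges from $A$ into a given vertex of $B$. Then
\[
\mu(A)\,n(A,B)=\mu(B)\,n'(B,A),
\]
as both sides equal the sum of $1/|\Stab(e)|$ over the orbits of edges $e$ from $A$ to $B$. Summing over $A$ shows that $\mu$ is stationary.

Since $\mu$ is positive, every state is recurrent. Hence the two ends of any edge communicate, and $Ha$ and $Ha'$ lie in one closed communicating class. Choose $L$ so that $Ha'$ can be reached from each state of this class in at most $L$ steps. Starting from $Ha$, the chain then visits $Ha'$ in any given time interval of length $L$ with probability at least $D^{-L}$.
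\end{proof}

\section{Euclidean buildings: Background and geometry}\label{sec:buildings}

We refer to \cite{AB,KL} for buildings and to \cite[Chapter II.6]{BH} for isometries of CAT(0) spaces.

\subsection{Vector distance and scale}

Throughout, $X=X_1\times\dots\times X_k$, where each $X_i$ is either a locally finite thick irreducible Euclidean building of dimension at least $2$, or a regular tree of finite valency at least $3$. We use the CAT(0) metric $d$ and the complete system of apartments, and put $r=\dim X$. The number of chambers containing a panel depends only on the type of the panel \cite{Pa}.

Let $\ap$ be the model apartment, with origin at a special vertex. Let $W=W_0\ltimes\Lambda$ be the affine Weyl group, with translation lattice $\Lambda$, and let $\ap^+$ be a closed Weyl chamber for $W_0$. Given $x,y\in X$, identify an apartment containing both with $\ap$, preserving types. The \emph{vector distance} $\sigma(x,y)$ is the point of $\ap^+$ in the $W_0$-orbit of $y-x$. It is $1$-Lipschitz in each variable.

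By a \emph{cocompact lattice} we mean a group $\Gamma$ acting properly and cocompactly by automorphisms on $X$. It is \emph{type-rotating} if it preserves the factors and preserves $\sigma$; it then preserves types in the spherical building at infinity. We fix such a group $\Gamma$, a vertex $o$, and $R>0$ such that the $\Gamma$-translates of the ball $B(o,R)$ cover $X$.

Each $g\in\Gamma$ attains its minimal displacement on a nonempty closed convex set $\Min(g)$, which is the product of the corresponding sets in the factors. The \emph{translation vector} is
\[
\tau(g)=\sigma(x,gx)\qquad (x\in\Min(g)).
\]
It is independent of $x$, is a conjugacy invariant, and satisfies $\tau(g^m)=m\tau(g)$ for $m\geq 1$. Its component in the $i$th factor is denoted $\tau_i(g)$.

For a wall $H$ of $\ap$, let $q_H+1$ be the number of chambers containing a panel whose type occurs in $H$. Choose a unit normal $\alpha$ for each parallel class of walls. The walls in a class, with their weights $\log q_H$, are arranged periodically. Let $\nu_\alpha$ be their number and $\kappa_\alpha$ their total weight per unit length in the direction $\alpha$. Put
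\[
Q(v)=\sum_\alpha\kappa_\alpha|\langle\alpha,v\rangle|,\qquad
N_{\mathrm{gal}}(v)=\sum_\alpha\nu_\alpha|\langle\alpha,v\rangle|.
\]
These are $W_0$-invariant norms, and both are linear on $\ap^+$. We have $Q=\sum_i Q_i$, where $Q_i$ is defined in the same way for $X_i$.

\begin{definition}\label{def:scale}
The \emph{scale} of $g\in\Gamma$ is $s(g)=e^{Q(\tau(g))}$.
\end{definition}

The number of chambers at Weyl distance $w$ from a given chamber is $q_w=\prod q_H$, taken over the walls separating the corresponding two chambers of $\ap$. If these two chambers contain points differing by $v$, then $\log q_w=Q(v)+O(1)$, and their gallery distance is $N_{\mathrm{gal}}(v)+O(1)$. If one is the translate of the other by $t\in\Lambda$, then $q_w=e^{Q(t)}$ exactly. In particular, for fixed $R'$ and all $v\in\ap^+$,
\begin{equation}\label{eq:chambers}
\#\{\text{chambers containing a point $y$ with }|\sigma(o,y)-v|\le R'\}\ \asymp\ e^{Q(v)}.
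\end{equation}

\subsection{Flats and parallel sets}

The \emph{parallel set} $P$ of a geodesic line is the union of all lines parallel to it. We use two standard facts \cite[Section 4.8]{KL}.
\begin{enumerate}
\item[(P1)] $P$ is a union of apartments, and any two chambers of $P$ lie in an apartment contained in $P$.
\item[(P2)] Suppose that the forward endpoint of the line lies in the interior of a simplex $S$ of dimension $d-1$ at infinity. Then $P$ splits as $E\times Y$, where $E$ is a Euclidean space of dimension $d$ and $S$ is a top-dimensional simplex in $\partial E$.
\end{enumerate}

\begin{lemma}\label{lem:flats}
Let $g\in\Gamma$, and let $d_i$ be the dimension of the smallest face of $\ap_i^+$ containing $\tau_i(g)$. Then $\Min(g)=E\times Y$, where $E=E_1\times\dots\times E_k$ and $E_i$ is Euclidean of dimension $d_i$. Every $z\in\Gamma$ commuting with $g$ has the following properties.
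\begin{enumerate}
\item It preserves this splitting and acts on each $E_i$ by a translation.
\item If its translation of $E_i$ is non-zero, then $\tau_i(z)\ne0$.
\item The set $\Min(g)\cap\Min(z)$ contains a flat $E\times\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau_i(g)=0$, take $E_i$ to be a point. Otherwise apply (P2) to an axis of $g$ in $X_i$, obtaining $E_i\times Y_i$ and a simplex $S$. The element $z$ fixes the endpoints of this axis. Since it preserves types at infinity, it fixes $S$ pointwise. Thus it preserves the splitting, and the linear part of its action on $E_i$ fixes an open cone, so is trivial. Applied to $z=g$, this shows that the minimal set of $g$ in $X_i$ is the product of $E_i$ with the fixed set of $g$ in $Y_i$. This gives the splitting and (1).

In the situation of (2), the orbits of $z$ in $X_i$ are unbounded, so $\tau_i(z)\neq0$. Finally, $\Min(g)$ is closed, convex and $z$-invariant, so it meets $\Min(z)$ by \cite[II.6.2]{BH}. By (1), the displacement of $z$ is constant on each flat $E\times\{y\}$, which gives (3).
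\end{proof}

Parallel sets are exponentially thin in every direction.

\begin{lemma}\label{lem:thin}
Suppose that $X$ is irreducible. There is an $\eta>0$ with the following property. If $P$ is a parallel set meeting $B(o,R)$, then the number of chambers containing a point $y$ with $d(y,P)\le R$ and $Q(\sigma(o,y))\le n$ is $\lesssim e^{(1-\eta)n}$, uniformly in $P$.
\end{lemma}

\begin{proof}
By bounded geometry it suffices to count chambers of $P$. Fix a chamber $C$ of $P$ near $o$ and identify it with a chamber of $\ap$. The direction of the parallel lines becomes a vector $u\ne0$.

Fix $w\in W$ and a reduced word for $w$. A chamber of $P$ at Weyl distance $w$ from $C$ is the end of a gallery of this type. By (P1) the gallery lies in an apartment in $P$. The identification of $C$ extends to this apartment, and takes the gallery to a fixed gallery of $\ap$ and the parallel lines to lines with direction $u$.

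Consider a step which crosses a wall $H$. In general there are at most $q_H$ choices for the next chamber. If $H$ is not parallel to $u$, there is at most one: exactly one of the parallel lines passes through a given interior point of the panel, and this line meets the interiors of both chambers. So, if $v$ is the vector between points of the first and last chambers in $\ap$, the number of chambers of $P$ at Weyl distance $w$ from $C$ is
\[
\lesssim\ \exp\Big(Q(v)-\sum_{\langle\alpha,u\rangle\ne0}\kappa_\alpha|\langle\alpha,v\rangle|\Big).
\]

Let $V\neq 0$ be the span of the normals $\alpha$ with $\langle\alpha,u\rangle\neq0$. A reflection whose normal lies in $V$ preserves $V$. Every other reflection of $W_0$ fixes $u$, and so preserves $V$ as well. By irreducibility $V=\ap$. Hence the subtracted sum is a norm in $v$. Only finitely many such norms occur, so the sum is at least $2\eta Q(v)$ for a uniform $\eta\in(0,1/2)$. There are $O(n^r)$ relevant elements $w$, and the result follows.
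\end{proof}

\subsection{Projectivities}

Let $\Sigma$ be a thick spherical building. For opposite vertices $v,v'$, projection gives a simplicial isomorphism $\Lk(v)\to\Lk(v')$, called a \emph{perspectivity}. Geometrically, it matches the two end directions of each geodesic of length $\pi$ from $v$ to $v'$. A composition of an even number of perspectivities is an \emph{even projectivity}. Those from $\Lk(v)$ to itself form a group $\Pi^+(v)$ of type-preserving automorphisms.

Recall Jordan's theorem: a transitive group on a finite set with at least two points has an element without fixed points. The next proposition is an analogue for projectivities. The description of $\Pi^+(v)$ in its proof goes back to Knarr \cite{Kn}.

\begin{proposition}\label{prop:derangement}
Let $\Sigma$ be a finite thick irreducible spherical building of rank at least $2$, and let $v$ be a vertex. Then some element of $\Pi^+(v)$ stabilizes no nonempty simplex of $\Lk(v)$.
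\end{proposition}

\begin{proof}
Since $\Pi^+(v)$ preserves types, it suffices to find an element fixing no vertex.

In rank $2$, the set $\Lk(v)$ has at least three points, and the group of all projectivities is doubly transitive on it (\cite{Kn}, \cite[Section 1.5]{VM}). The subgroup $\Pi^+(v)$ has index at most $2$, so it is transitive, and Jordan's theorem applies.

In rank at least $3$, $\Sigma$ is the building of a finite group of Lie type \cite{Ti}. Let $G$ be the group generated by its root groups. Any two vertices of the same type have a common opposite \cite[3.30]{Ti}, so their links are related by an even projectivity. Consequently, if $g\in G$ restricts to an even projectivity $\Lk(v')\to\Lk(gv')$ for one vertex $v'$ of the type of $v$, then it does so for all such vertices. The elements with this property therefore form a subgroup.

By irreducibility, each half-apartment has a vertex $v'$ of the type of $v$ in its interior, and the corresponding root group acts trivially on $\Lk(v')$. So the subgroup is all of $G$. The root groups whose wall contains $v$ fix $v$, and induce the root groups of the irreducible components of $\Lk(v)$. Thus $\Pi^+(v)$ contains the product, over these components, of the groups generated by their root groups.

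It remains to find in each such group an element fixing no vertex of its component. In rank one we again use Jordan's theorem. The other components are classical or of type $E_6$ or $E_7$. Below, a cyclic torus acts by multiplication on an extension field, and an element is irreducible when it lies in no proper intermediate field.
\begin{itemize}
\item In $\mathrm{SL}_m(q)$, a generator of the cyclic torus of order $(q^m-1)/(q-1)$ is irreducible.
\item In $\mathrm{Sp}_{2m}(q)$, a generator of the cyclic torus of order $q^m+1$ is irreducible.
\item For $m\ge2$, the square of a generator of the cyclic torus of order $q^m+1$ in $\mathrm{O}^-_{2m}(q)$ lies in $\Omega^-_{2m}(q)$ and is irreducible. For $\Omega_{2m+1}(q)$ with $q$ odd, and for $\Omega^+_{2m+2}(q)$, extend it by the identity on an anisotropic complement. An invariant subspace then either contains the nondegenerate $2m$-dimensional summand or lies in the complement. No non-zero one is totally singular.
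\item In $\mathrm{SU}_m(q)$ with $m\ge5$ odd, a generator of the cyclic torus of order $(q^m+1)/(q+1)$ is irreducible. For $m\ge4$ even, take an irreducible element of order $q^{m-1}+1$ on a nondegenerate hyperplane, and extend it by a scalar to have determinant $1$. Its only proper non-zero invariant subspaces are the hyperplane and its orthogonal complement.
\item For $E_6(q)$ and $E_7(q)$, Zsigmondy's theorem gives a prime modulo which $q$ has order $9$, respectively $18$. This prime divides the order of the group. It divides the order of no proper parabolic subgroup, since the degrees of the proper Levi subgroups are at most $8$, respectively $12$. Take an element of this prime order.\qedhere
\end{itemize}
\end{proof}

\section{The conjugacy growth of a lattice}\label{sec:count}

\subsection{The upper bound}

A class whose translation vector lies in a face of dimension $d$ should have at least $n^d$ short representatives, unless it commutes with a much shorter element. Lemma~\ref{lem:thin} makes such exceptions rare.

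\begin{proposition}\label{prop:upper}
The number of conjugacy classes of $\Gamma$ with $Q(\tau(g))\le T$ is $\lesssim e^T(\log T)^{k-1}/T$.
\end{proposition}

\begin{proof}
Associate to a class the smallest faces $F_i$ of $\ap_i^+$ containing $\tau_i(g)$, their dimensions $d_i$, and the integers $n_i=1+\lfloor Q_i(\tau_i(g))\rfloor$. We claim that the number of classes with given $F_i$ and $n_i$ is
\begin{equation}\label{eq:claim}
\lesssim\ \prod_{i=1}^k\frac{e^{n_i}}{n_i}.
\end{equation}
This suffices, since $\sum n_i\le T+k$, and the sum of $\prod_i 1/n_i$ over the solutions of $\sum n_i=m$ is $\lesssim(\log m)^{k-1}/m$.

Reorder the factors so that $n_1\ge\dots\ge n_k$. Call a representative $g$ \emph{centred} if $\Min(g)$ meets $B(o,R)$. It then satisfies $|\sigma(o,go)-\tau(g)|\le2R$. The set of $v\in F_i$ with $n_i-1\le Q_i(v)<n_i$ is covered by $\lesssim n_i^{d_i-1}$ unit balls; note that $n_i=1$ if $d_i=0$. By \eqref{eq:chambers}, the $i$th coordinate of $go$ therefore lies in one of
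\begin{equation}\label{eq:coordinate}
\lesssim\ n_i^{d_i-1}e^{n_i}
\end{equation}
chambers of $X_i$. A choice of one chamber in each factor leaves boundedly many possibilities for $g$.

Choose $\eta$ as in Lemma~\ref{lem:thin} for all the factors. Choose $K$ such that $\lesssim e^{K\rho}$ elements of $\Gamma$ move $o$ by at most $\rho$, and put $\varepsilon=\eta/(2K)$. Say that an index $i$ is \emph{short} for $g$ if some $z\in\Gamma$ commuting with $g$ satisfies
\[
\tau_i(z)\ne0\qquad\text{and}\qquad|\tau(z)|\le\varepsilon n_i.
\]
This depends only on the class of $g$. Let $j$ be the least short index, with $j=k+1$ if there is none. We count the classes with each value of $j$ separately.

\emph{Step 1: each class has many centred representatives.} Choose a flat $E\times\{y\}$ in $\Min(g)$ as in Lemma~\ref{lem:flats}. If $j\le k$, choose an element $z$ witnessing that $j$ is short, and take the flat inside $\Min(z)$ as well. For $i<j$ choose a $3R$-separated set $Z_i\subset E_i$ of diameter at most $\varepsilon n_i/(2k)$ with $|Z_i|\gtrsim n_i^{d_i}$. For $i\ge j$ let $Z_i\subset E_i$ be a single point. For each $x\in Z_1\times\dots\times Z_k\times\{y\}$, choose $\gamma_x\in\Gamma$ with $d(\gamma_xx,o)\le R$. Then $g_x=\gamma_xg\gamma_x^{-1}$ is centred.

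Suppose that $g_x=g_{x'}$ with $x\ne x'$, and let $i<j$ be the first coordinate in which $x$ and $x'$ differ. The element $z'=\gamma_{x'}^{-1}\gamma_x$ commutes with $g$, and $d(z'x,x')\le2R$. As $Z_i$ is $3R$-separated, $z'$ translates $E_i$ non-trivially, so $\tau_i(z')\ne0$. Moreover
\[
|\tau(z')|\le d(x,x')+2R\le2d(x,x')\le\varepsilon n_i,
\]
because $n_l\le n_i$ for $l\ge i$. Thus $i$ is short, contrary to the choice of $j$. The class therefore contains $\gtrsim\prod_{i<j}n_i^{d_i}$ distinct elements $g_x$. If $j=k+1$, dividing the product of the bounds \eqref{eq:coordinate} by this number proves \eqref{eq:claim}.

\emph{Step 2: a short index restricts these representatives.} Suppose that $j\le k$. The element $z_x=\gamma_xz\gamma_x^{-1}$ moves $o$ by at most $\varepsilon n_j+2R$. So, as the class and $x$ vary, it takes $\lesssim e^{\eta n_j/2}$ values. Fix one of them. The set $\Min(z_x)$ meets $B(o,R)$ and is preserved by $g_x$. Its projection to $X_j$ lies in the parallel set of an axis of $z_x$. By Lemma~\ref{lem:thin}, the $j$th coordinate of $g_xo$ lies in one of $\lesssim e^{(1-\eta)n_j}$ chambers.

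Using \eqref{eq:coordinate} for the other coordinates and dividing by the bound from Step 1, we find that the number of classes is
\[
\lesssim\ \Big(\prod_{i<j}\frac{e^{n_i}}{n_i}\Big)\,e^{(1-\eta/2)n_j}\,\Big(\prod_{i>j}n_i^{d_i}\frac{e^{n_i}}{n_i}\Big).
\]
Since $\prod_{i>j}n_i^{d_i}\le n_j^r$ and $n_j^re^{-\eta n_j/2}\lesssim1/n_j$, this proves \eqref{eq:claim}.
\end{proof}

\subsection{Elements with a unique axis}

\begin{lemma}\label{lem:axis}
Fix a vertex $x$. Let $\mathcal A\subset\Gamma$ consist of hyperbolic elements of translation length at most $\ell$, each having a unique axis, which is an edge path through $x$. Then each conjugacy class of $\Gamma$ contains $O(\ell)$ elements of $\mathcal A$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ and $z\gamma z^{-1}$ belong to $\mathcal A$. By uniqueness, $z^{-1}x$ is a vertex on the axis of $\gamma$. After multiplying $z$ on the right by a power of $\gamma$, we may assume that $z^{-1}x$ is one of the $O(\ell)$ vertices of $[x,\gamma x]$. Each choice determines $z$ up to the finite group $\Stab(x)$.
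\end{proof}

\begin{proposition}\label{prop:lower}
Let $X$ be irreducible of dimension $r\geq2$, and fix an extremal ray of $\ap^+$. There are $\gtrsim e^T/T$ conjugacy classes of $\Gamma$ with a unique axis, with $\tau(g)$ on this ray, and with $Q(\tau(g))\le T$.
\end{proposition}

\begin{proof}
Choose a non-zero $t\in\Lambda$ on the ray, and put $D=e^{Q(t)}$. Say that a vertex has \emph{type $0$} if it has the type of the origin of $\ap$. A \emph{segment} is an oriented geodesic $[x,y]$ between vertices of type $0$ with $\sigma(x,y)=t$. The line $\R t$ is an intersection of walls, so a segment is an edge path. Write $s\to s'$ if $s'$ begins where $s$ ends and the concatenation is geodesic. This means that the last edge of $s$ and the first edge of $s'$ are opposite vertices in the link of their common endpoint.

\emph{Step 1: each segment has $D$ successors and $D$ predecessors.} Identify an apartment containing $s$ with $\ap$ so that $s=[-t,0]$. Let $C$ be a chamber of $\ap$ containing the last edge of $s$, and let $w$ be the Weyl distance from $C$ to $C+t$.

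Let $C'$ be any chamber of $X$ at Weyl distance $w$ from $C$. An apartment containing $C$ and $C'$ can be identified with $\ap$ so that these chambers become $C$ and $C+t$. Then $[0,t]$ is a successor of $s$. Every successor $s'$ arises in this way, as one sees from an apartment containing $C$ and the last edge of $s'$. Moreover, no wall containing $\R t$ separates $C$ from $C+t$. So $C'$ is the projection of $C$ to the last edge of $s'$, and is determined by $s'$. The number of successors is therefore $q_w=D$. Reversing orientations and using $Q(-t)=Q(t)$ gives the number of predecessors.

\emph{Step 2: transport and frames.} Consecutive edges $e,e'$ of a geodesic edge path are opposite in the link of their common vertex, so there is a perspectivity $\Lk(e)\to\Lk(e')$. We call a composition of these maps \emph{transport} along the path.

Fix a segment $s_0$ with initial vertex $x$ and first edge $e_0$. A \emph{framed segment} is a pair $(s,\phi)$, where $\phi$ is a simplicial isomorphism from $\Lk(e_0)$ to the link of the first edge of $s$. Draw an arrow $(s,\phi)\to(s',\phi')$ if $s\to s'$ and $\phi'$ is obtained from $\phi$ by transport. By Step 1, the resulting graph $\mathcal G$ has all in-degrees and out-degrees equal to $D$. The type-preserving subgroup $\Gamma_0$ has finite index in $\Gamma$, and acts on $\mathcal G$ with finite stabilizers and finitely many orbits.

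The link of $x$ is a finite thick irreducible spherical building of rank $r$. By Proposition~\ref{prop:derangement}, it contains a sequence $e_0,e_1,\dots,e_{2l}=e_0$ of successively opposite vertices whose projectivity $p$ stabilizes no nonempty simplex of $\Lk(e_0)$. For even $i$ choose a segment $s_i$ which starts at $x$ along $e_i$, taking $s_{2l}=s_0$. For odd $i$ choose a segment $s_i$ which arrives at $x$ along $e_i$. These exist because the $e_i$ have alternately the type of $t$ and the type of $-t$. The zigzag
\[
s_0\leftarrow s_1\to s_2\leftarrow\dots\to s_{2l}
\]
lifts to an undirected path in $\mathcal G$ from $(s_0,\mathrm{id})$ to $(s_0,p)$. Indeed, each pair of steps changes the frame by the two perspectivities $\Lk(e_{2i})\to\Lk(e_{2i+1})\to\Lk(e_{2i+2})$.

\emph{Step 3: closing up.} By Lemma~\ref{lem:balanced}, there is an $m$ with $mQ(t)\le T$ and $T-mQ(t)$ bounded for which there are $\gtrsim D^m$ directed paths of length $m$ from $(s_0,\mathrm{id})$ to $\Gamma_0\cdot(s_0,p)$. For each path choose $\gamma\in\Gamma_0$ such that its last vertex is $(\gamma s_0,\gamma\circ p)$. The path is determined by the geodesic $[x,\gamma x]$ together with $\gamma s_0$, so distinct paths give distinct elements $\gamma$.

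The $\langle\gamma\rangle$-translates of $[x,\gamma x]$ form a local geodesic, and hence a geodesic line. This line is an axis of $\gamma$, and $\tau(\gamma)=mt$. Transport along it from $e_0$ to $\gamma e_0$ is the map $\gamma\circ p$.

Suppose that $\gamma$ had a second axis. The two axes would bound a $\gamma$-invariant flat strip. At each edge $e$ of the first axis, the strip determines a point $\xi(e)$ in the geometric realization of $\Lk(e)$. At each vertex of this axis, the strip determines a geodesic of length $\pi$ in the link, joining the two incident edges. So the points $\xi(e)$ correspond under transport. They also correspond under $\gamma$. Therefore
\[
\gamma p\,\xi(e_0)=\xi(\gamma e_0)=\gamma\,\xi(e_0),
\]
and $p$ stabilizes the simplex containing $\xi(e_0)$ in its interior. This contradicts the choice of $p$, so the axis is unique.

By Lemma~\ref{lem:axis}, the elements $\gamma$ represent $\gtrsim D^m/m\gtrsim e^T/T$ conjugacy classes of $\Gamma$.
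\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Proposition~\ref{prop:upper} with $k=1$, and Proposition~\ref{prop:lower}, taking $T=\log x$.
\end{proof}

\subsection{Growth rates and transcendence}

Call a length function on $\Gamma$ \emph{linear} if $|g|=N(\sigma(o,go))+O(1)$, where $N$ is a linear form which is positive on $\ap^+\setminus\{0\}$. The lengths in Theorems~\ref{thmB} and~\ref{thmC} are all linear. For gallery distance, $N$ is the restriction of $N_{\mathrm{gal}}$. For the $1$-skeleton in type $\tilde A_r$, we have $N(\sum a_i\omega_i)=\sum a_i$, where the $\omega_i$ are the fundamental coweights. For a product of trees, $N$ is the sum of the coordinates.

For a linear length, let $h$ be the maximum of $Q/N$ on $\ap^+\setminus\{0\}$. Since $Q$ and $N$ are both linear there, the maximum is attained on an extremal ray.

\begin{lemma}\label{lem:linear}
For a linear length, the following hold.
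\begin{enumerate}
\item The minimal length in the class of $g$ is $N(\tau(g))+O(1)$.
\item $b(n)\lesssim n^re^{hn}$.
\item $c(n)\lesssim e^{hn}(\log n)^{k-1}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A conjugate whose minimal set meets $B(o,R)$ has length $N(\tau(g))+O(1)$. Conversely, every conjugate $g'$ satisfies $|g'|\ge|(g')^m|/m$, and the right side tends to $N(\tau(g))$ as $m\to\infty$. This proves (1). As $Q\le hN$ on $\ap^+$, part (2) follows from \eqref{eq:chambers}, and part (3) from (1) and Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Proposition~\ref{prop:lower} to an extremal ray on which $Q=hN$. With Lemma~\ref{lem:linear}(1) this gives $c(n)\gtrsim e^{hn}/n$, and Lemma~\ref{lem:linear}(3) gives the reverse bound. Since $c(n)\le b(n)\lesssim n^re^{hn}$, both growth rates equal $\lambda=e^h$. Transcendence follows from Lemma~\ref{lem:trans}.
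\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Here $Q(v)=\sum v_i\log q_i$ on $\ap^+$, so $h=\log q_1$, and the upper bound is Lemma~\ref{lem:linear}(3).

Put $X'=T_2\times\dots\times T_k$, and let $u\in\Gamma$ have the vertex $y$ as its only fixed point in $X'$. The stabilizer $\Gamma_y$ acts properly and cocompactly on $T_1$. So does its finite index subgroup $H$ which fixes all edges of $X'$ at $y$. Every element of $Hu$ agrees with $u$ near $y$. Since fixed sets are convex, its only fixed point in $X'$ is $y$.

Let $\mathcal G$ have the oriented edges of $T_1$ as vertices, with an arrow $e\to e'$ when $ee'$ is a path without backtracking. All its in-degrees and out-degrees equal $q_1$. Two edges leaving the same vertex have a common predecessor, because $q_1\geq2$. It follows that $\mathcal G$ is connected as an undirected graph.

Apply Lemma~\ref{lem:balanced} to $H$ and the vertices $e$ and $ue$ of $\mathcal G$. For some $m$ in every interval of length $L$, we obtain $\gtrsim q_1^m$ elements of $Hu$ which translate a line of $T_1$ through $e$ by $m$. The product of this line with $\{y\}$ is the unique axis of such an element in $T_1\times X'$. Lemmas~\ref{lem:axis} and~\ref{lem:linear}(1) now give $c(n)\gtrsim q_1^n/n$.

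Equality of the rates and transcendence follow as in Theorem~\ref{thmB}. The last assertion follows from Jordan's theorem, applied to the edges at the given vertex of $T_2$.
\end{proof}

We close with the groups for which Theorem~\ref{thmB}(ii) concerns a word metric.

\begin{example}
Let $\Gamma$ be a type-rotating group acting simply transitively on the vertices of an $\tilde A_r$-building of order $q$, generated by the elements which move $o$ to a neighbour. Exactly $i(r+1-i)$ positive roots take the value $1$ on $\omega_i$, and the others vanish on it. So $Q(\omega_i)=i(r+1-i)\log q$, while $N(\omega_i)=1$. The ratio is largest at the middle coweight, and therefore
\[
c(n)\ \asymp\ \frac{\lambda^n}{n},\qquad\lambda=q^{\lfloor(r+1)^2/4\rfloor}.
\]

When $r=2$ we have $Q=(2\log q)N$ on the whole Weyl chamber, so \eqref{eq:chambers} gives $b(n)\asymp nq^{2n}$. Every $\tilde A_2$-group, linear or not, thus satisfies
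\[
\frac{c(n)}{b(n)}\ \asymp\ \frac1{n^2}.
\]
In an acylindrically hyperbolic group this ratio has order $1/n$ for every finite generating set \cite{DY}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Springer, 2008.

\bibitem{AC} Y. Antol\'in and L. Ciobanu, Formal conjugacy growth in acylindrically hyperbolic groups, \emph{Int. Math. Res. Not.} (2017), 121--157.

\bibitem{BCL} U. Bader, P.-E. Caprace and J. L\'ecureux, On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow, \emph{J. Amer. Math. Soc.} 32 (2019).

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-positive Curvature}, Springer, 1999.

\bibitem{BM} M. Burger and S. Mozes, Lattices in product of trees, \emph{Publ. Math. IH\'ES} 92 (2000).

\bibitem{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I and II, \emph{Geom. Dedicata} 47 (1993).

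\bibitem{CS} D. I. Cartwright and T. Steger, A family of $\tilde A_n$-groups, \emph{Israel J. Math.} 103 (1998).

\bibitem{CEH} L. Ciobanu, A. Evetts and M.-C. Ho, The conjugacy growth of the soluble Baumslag--Solitar groups, \emph{New York J. Math.} 26 (2020).

\bibitem{CG} L. Ciobanu and A. Genevois, Contracting elements and conjugacy growth in Coxeter groups, graph products, and further groups, arXiv:2504.15636.

\bibitem{CHM} L. Ciobanu, S. Hermiller and V. Mercier, Formal conjugacy growth in graph products I, arXiv:2103.04696.

\bibitem{CK} M. Coornaert and G. Knieper, Growth of conjugacy classes in Gromov hyperbolic groups, \emph{Geom. Funct. Anal.} 12 (2002), 464--478.

\bibitem{DL} N.-T. Dang and J. Li, Equidistribution and counting of periodic tori in the space of Weyl chambers, arXiv:2305.17070.

\bibitem{De} A. Deitmar, A prime geodesic theorem for higher rank spaces, arXiv:math/0208206.

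\bibitem{DM} A. Deitmar and R. McCallum, A prime geodesic theorem for higher rank buildings, \emph{Kodai Math. J.} 41 (2018).

\bibitem{DY} L. Ding and W. Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, arXiv:2607.25578.

\bibitem{GY} I. Gekhtman and W. Yang, Counting conjugacy classes in groups with contracting elements, arXiv:1810.02969.

\bibitem{KLi} M.-H. Kang and W.-C. W. Li, Zeta functions of complexes arising from $\mathrm{PGL}(3)$, \emph{Adv. Math.} 256 (2014).

\bibitem{KL} B. Kleiner and B. Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, \emph{Publ. Math. IH\'ES} 86 (1997).

\bibitem{Kn} N. Knarr, Projectivities of generalized polygons, \emph{Ars Combin.} 25B (1988).

\bibitem{LLP} E. Lubetzky, A. Lubotzky and O. Parzanchevski, Random walks on Ramanujan complexes and digraphs, \emph{J. Eur. Math. Soc.} 22 (2020).

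\bibitem{Pa} J. Parkinson, Buildings and Hecke algebras, \emph{J. Algebra} 297 (2006).

\bibitem{Ri} R. Ricks, Counting closed geodesics in a compact rank one locally CAT(0) space, \emph{Ergodic Theory Dynam. Systems} 42 (2022), 1220--1251.

\bibitem{Ti} J. Tits, \emph{Buildings of Spherical Type and Finite BN-pairs}, Lecture Notes in Math. 386, Springer, 1974.

\bibitem{VM} H. Van Maldeghem, \emph{Generalized Polygons}, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
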